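\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Conditions on the Kernels for Nonlocal-to-Local Convergence of Cahn-Hilliard Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
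\maketitle

\begin{abstract}
We determine the even kernels for which weak solutions of the nonlocal Cahn-Hilliard equation with a singular potential $f$ on a bounded domain converge to weak solutions of the anisotropic local equation. No comparison with radial kernels is assumed. The answer depends on one number $\Lambda\in[0,\infty]$, the lower limit of the Fourier symbols of the kernels at high frequencies. Convergence in the form proved by Abels and Terasawa holds if and only if $\Lambda=\infty$. Strong convergence in space-time for all initial values of bounded energy holds if $f(s)+\Lambda s^2/2$ is strictly convex, and it fails if this function is not convex. For the logarithmic potential the exact condition is $\Lambda\ge\theta_c-\theta$. We also prove that weak solutions exist for all sufficiently localized kernels, whatever the value of $\Lambda$.
\end{abstract}

\noindent{\bf AMS-Classification:} Primary: 45K05; Secondary: 35B40, 35K61, 49J45

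\section{Introduction}

Phase separation in a binary mixture is commonly described by the equation of Cahn and Hilliard~\cite{CH}. With anisotropy and transport it reads
\begin{alignat}{2}
\partial_tc+\Div(\ve c)&=\Div(m(c)\nabla\mu)&\qquad&\text{in }\Omega\times(0,T),\label{eq:CH1}\\
\mu&=-\Div(A\nabla c)+f'(c)&&\text{in }\Omega\times(0,T),\\
\no\cdot A\nabla c=\no\cdot(m(c)\nabla\mu-\ve c)&=0&&\text{on }\partial\Omega\times(0,T),\\
c|_{t=0}&=c_0&&\text{in }\Omega.\label{eq:CH4}
\end{alignat}
The unknowns are the order parameter $c$ and the chemical potential $\mu$. The velocity $\ve$, the mobility $m>0$ and the positive definite matrix $A$ are given. The main example of a potential is
\begin{equation}\label{eq:log}
f(s)=\tfrac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\tfrac{\theta_c}2s^2,\qquad 0<\theta<\theta_c.
\end{equation}

Starting from a lattice gas, Giacomin and Lebowitz~\cite{GL} arrived at a model in which an interaction energy with an even kernel replaces the gradient energy. For a family of such kernels $k_\eps\ge0$ we consider
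\begin{alignat}{2}
\partial_tc_\eps+\Div(\ve_\eps c_\eps)&=\Div(m(c_\eps)\nabla\mu_\eps)&\qquad&\text{in }\Omega\times(0,T),\label{eq:nl1}\\
\mu_\eps&=\LL_\eps c_\eps+f'(c_\eps)&&\text{in }\Omega\times(0,T),\\
\no\cdot(m(c_\eps)\nabla\mu_\eps-\ve_\eps c_\eps)&=0&&\text{on }\partial\Omega\times(0,T),\\
c_\eps|_{t=0}&=c_{0,\eps}&&\text{in }\Omega,\label{eq:nl4}
\end{alignat}
where $\LL_\eps u(x)=\mathrm{p.v.}\int_\Omega(u(x)-u(y))k_\eps(x-y)\,dy$. For the analysis with a fixed kernel see, e.g., Gajewski and Zacharias~\cite{GZ} in the integrable case and Abels, Bosia, and Grasselli~\cite{ABG} in the singular case.

The passage from \eqref{eq:nl1}--\eqref{eq:nl4} to \eqref{eq:CH1}--\eqref{eq:CH4} was first carried out for radial kernels. Melchionna et al.~\cite{MRST} and Davoli et al.~\cite{DRST} treated the torus, and Davoli, Scarpa, and Trussardi~\cite{DST1,DST2} treated bounded domains. Abels and Hurm~\cite{AH} obtained a rate. The result closest to ours is due to Abels and Terasawa~\cite[Theorem~4.1]{AT}. They allow singular, nonradial kernels that lie between two radial families, up to linear changes of variables. For well-prepared initial values and weakly convergent velocities they prove that a subsequence of $c_\eps$ converges in $C([0,T];L^2(\Omega))$. More recently, Abels, Hurm, and Knopf~\cite{AHK} proved strong convergence of the operators $\LL_\eps$ for a class of rescaled anisotropic kernels. Balzarotti and Fanizza~\cite{BF} considered nonlocal Neumann conditions and kernels comparable to fractional ones.

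The radial lower bound in \cite{AT} provides compactness of sequences of bounded energy, through the theorems of Bourgain, Brezis, and Mironescu~\cite{BBM} and Ponce~\cite{P1}. For the convergence of the energies alone, necessary and sufficient conditions are known from Davoli, Di~Fratta, and Pagliari~\cite{DDP}, who use the Fourier transform, and from Gennaioli and Stefani~\cite{GS}. The latter also give a sufficient condition for local compactness with nonradial kernels. To our knowledge, no necessary and sufficient condition has been given for the convergence of the solutions.

In this paper we give such conditions. We only assume that the kernels concentrate at the origin and that their second moments converge to a positive definite matrix. We set
\begin{equation}\label{eq:Lambda}
\sigma_\eps(\xi):=\int_{\R^d}(1-\cos(\xi\cdot z))k_\eps(z)\,dz,\qquad
\Lambda:=\liminf_{\eps\to0,\ |\xi|\to\infty}\sigma_\eps(\xi)\in[0,\infty].
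\end{equation}
Our results are the following.
\begin{enumerate}
\item The conclusion of \cite[Theorem~4.1]{AT} holds \emph{if and only if} $\Lambda=\infty$. So the radial lower bound can be weakened to this condition and no further.
\item Convergence in $L^2(\Omega\times(0,T))$ holds for all weakly convergent initial values of bounded energy if $f(s)+\Lambda s^2/2$ is strictly convex. It fails if this function is not convex. For \eqref{eq:log} it therefore holds \emph{if and only if} $\Lambda\ge\theta_c-\theta$.
\item Under the same strict convexity and for strongly convergent velocities, $c_\eps$ and the energies converge uniformly in time and $\nabla\mu_\eps$ converges strongly. Here a neighborhood of $t=0$ is excluded unless the initial values are well prepared. An example shows that the threshold cannot be lowered even for well-prepared initial values and $\ve_\eps=0$.
\end{enumerate}

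If $\Lambda<\infty$, bounded energy does not imply compactness. The main step is to show that oscillations still cost at least $\Lambda/2$ times their squared $L^2$-norm on a bounded domain. A direct cut-off argument does not give this, since its error has the same order as the quantity to be estimated. We remove the error by projecting the increments away from linear functions.

Two questions are not settled here. We do not treat the borderline case in which $f(s)+\Lambda s^2/2$ is convex but affine on an interval. Moreover, our counterexamples for \emph{arbitrary} kernels use either ill-prepared initial values or weakly convergent velocities. The counterexample that uses neither is for particular kernels in one dimension.

Section~\ref{sec:prelim} contains the assumptions and the estimates for the energies. Existence of weak solutions is proved in Section~\ref{sec:ex} and their convergence in Section~\ref{sec:limit}. In Section~\ref{sec:nec} we show that the conditions on $\Lambda$ are necessary.

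\section{Assumptions and Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded domain with $C^1$-boundary, $0<T<\infty$ and $Q_T=\Omega\times(0,T)$. The mobility $m\colon[-1,1]\to\R$ is continuous with $0<m_*\le m\le m^*$. The potential satisfies
\[
f\in C([-1,1])\cap C^2((-1,1)),\qquad \lim_{s\to\pm1}f'(s)=\pm\infty,\qquad \kappa:=\max\{0,-\inf f''\}<\infty.
\]
Thus $f_0(s):=f(s)+\kappa s^2/2$ is convex. The measurable kernels $k_\eps\colon\R^d\setminus\{0\}\to[0,\infty)$, $\eps\in(0,1)$, satisfy:
\begin{enumerate}
\item[(K1)] $k_\eps$ is even and $\int_{\R^d}\min(1,|z|^2)k_\eps(z)\,dz<\infty$.
\item[(K2)] $\lim_{\eps\to0}\int_{|z|\ge\delta}k_\eps(z)\,dz=0$ for every $\delta>0$.
\item[(K3)] $A:=\lim_{\eps\to0}\frac12\int_{|z|<1}z\otimes z\,k_\eps(z)\,dz$ exists and is positive definite.
\end{enumerate}
The factor $\frac12$ is the one for which $\LL_\eps$ approximates $-\Div(A\nabla\,\cdot)$. Since $\sigma_\eps(\xi)\to A\xi\cdot\xi$ for each $\xi$, positive definiteness is automatic if $\Lambda>0$. Our condition for convergence is
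\begin{equation}\label{eq:C}
\Lambda=\infty,\quad\text{or}\quad \Lambda<\infty\text{ and }s\mapsto f(s)+\tfrac\Lambda2s^2\text{ is strictly convex on }[-1,1].
\end{equation}
It holds if $\Lambda>\kappa$, and it implies $\Lambda\ge\kappa$.

\begin{examples}\label{ex}
\begin{enumerate}
\item Let $d\ge2$. Assumption (A2) of \cite{AT} requires $k_\eps(z)\ge a\,\underline k_\eps(Bz)$ with $a>0$ and $B$ invertible, where the $\underline k_\eps$ are radial and satisfy (K2) and $\int\min(1,|z|^2)\underline k_\eps\,dz=1$. This implies $\Lambda=\infty$. Indeed, after a change of variables it suffices to consider $\underline k_\eps$. The mean of $1-\cos(re_1)$ over $e\in S^{d-1}$ is at least $c_d\min(1,r^2)$ with $c_d>0$. Hence for $|\xi|\ge R\ge1$ the symbol of $\underline k_\eps$ is at least $c_dR^2\int_{|z|\le1/R}|z|^2\underline k_\eps\,dz$, which tends to $c_dR^2$.

\item Let $k_\eps(z)=\eps^{-d-2}k(z/\eps)$ with any even $k\ge0$ such that $0<\int|z|^2k\,dz<\infty$. Then (K1)--(K3) hold. The symbol of $k$ is continuous, positive for $\xi\ne0$ and comparable to $|\xi|^2$ near $0$. It is bounded away from $0$ at infinity, by the Riemann-Lebesgue lemma for an integrable minorant of $k$. Hence $\sigma_\eps(\xi)\ge a\min(|\xi|^2,\eps^{-2})$ with $a>0$, and $\Lambda=\infty$. If $k$ vanishes on an open cone, there is no minorant as in the first example.

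\item Let $\beta>0$, let $\varrho_h$ be the uniform probability density on $(-h,h)^d$, and put
\begin{equation}\label{eq:lattice}
k_{n,h}(z)=n^2\sum_{i=1}^d\big(\varrho_h(z-\tfrac{e_i}n)+\varrho_h(z+\tfrac{e_i}n)\big)+\frac{6\beta}{n^2h^2}\varrho_h(z).
\end{equation}
Choose any $0<h_n\le n^{-3}$ and let $k_\eps=k_{n,h_n}$ for $\frac1n\le\eps<\frac1{n-1}$. Then (K1)--(K3) hold with $A=I$, and $\Lambda=4\pi^2\beta$. To see this, let $S(\xi)=\prod_i\frac{\sin\xi_i}{\xi_i}$. The symbol is
\[
2n^2\sum_{i=1}^d\big(1-\cos(\xi_i/n)S(h_n\xi)\big)+\frac{6\beta}{n^2h_n^2}\big(1-S(h_n\xi)\big).
\]
Suppose that it stays bounded along a sequence with $n,|\xi|\to\infty$. Then $h_n\xi\to0$, and the last term is $(1+o(1))\beta|\xi/n|^2$. So we may assume $\xi/n\to p$. The first term is $2n^2\sum_i(1-\cos(\xi_i/n))+o(1)$, which forces $p\in2\pi\mathbb Z^d\setminus\{0\}$. Hence $\Lambda\ge4\pi^2\beta$, and $\xi=2\pi ne_1$ gives equality. Kernels concentrated near a lattice also underlie the one-dimensional counterexamples to compactness in \cite{BBM,P1}.
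\end{enumerate}
\end{examples}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\bar u$ for the mean of $u$, and $X=\{u\in L^2(\Omega):|u|\le1\}$. The space $H^{-1}_{(0)}=\{w\in H^1(\Omega)':\langle w,1\rangle=0\}$ carries the Hilbert norm $\|w\|_{-1}=\sup\{\langle w,\varphi\rangle:\|\nabla\varphi\|\le1\}$. Let
\begin{align*}
\B_\eps(u,w)&=\frac12\int_\Omega\int_\Omega k_\eps(x-y)(u(x)-u(y))(w(x)-w(y))\,dx\,dy,\\
\B_0(u,w)&=\int_\Omega A\nabla u\cdot\nabla w\,dx.
\end{align*}
Their domains are the separable Hilbert spaces $V_\eps=\{u\in L^2(\Omega):\B_\eps(u,u)<\infty\}$ and $V_0=H^1(\Omega)$. For $\eps\in[0,1)$ we set
\[
\E_\eps(u)=\tfrac12\B_\eps(u,u),\qquad E_\eps(u)=\E_\eps(u)+\int_\Omega f(u)\,dx.
\]
Extended by $+\infty$, the functional $\E_\eps$ is convex and lower semicontinuous on $L^2(\Omega)$.

\begin{definition}
Let $\eps\in[0,1)$. We call $\mu\in H^1(\Omega)$ the \emph{chemical potential} of $c\in V_\eps$ if $|c|<1$ a.e., $f'(c)\in L^2(\Omega)$ and
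\begin{equation}\label{eq:mu}
\int_\Omega\mu\varphi\,dx=\B_\eps(c,\varphi)+\int_\Omega f'(c)\varphi\,dx\qquad\text{for all }\varphi\in V_\eps.
\end{equation}
A pair $(c,\mu)$ is a \emph{weak solution} with data $(c_0,\ve)$ if
\[
c\in BC_w([0,T];L^2(\Omega))\cap L^\infty(0,T;V_\eps)\cap H^1(0,T;H^1(\Omega)'),\quad \mu\in L^2(0,T;H^1(\Omega)),
\]
$f'(c)\in L^2(Q_T)$, $c(0)=c_0$, and for a.e.\ $t$ the function $\mu(t)$ is the chemical potential of $c(t)$ and
\begin{equation}\label{eq:c}
\langle\partial_tc,\varphi\rangle+\int_\Omega m(c)\nabla\mu\cdot\nabla\varphi\,dx=\int_\Omega c\,\ve\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
\end{definition}
The case $\eps=0$ is the local problem \eqref{eq:CH1}--\eqref{eq:CH4}. Taking $\varphi=1$ in \eqref{eq:c} shows that $\bar c(t)$ is constant.

From now on $\eps_n\to0$ is a positive sequence, and an index $n$ stands for $\eps_n$. By (K2) there are $\delta_n\to0$ with $\eta_n:=\int_{|z|\ge\delta_n}k_n\,dz\to0$. Discarding this part of $k_n$ changes $\sigma_n$ by at most $2\eta_n$ and $\B_n(u,w)$ by at most $2\eta_n\|u\|\|w\|$. In the next two proofs we may therefore assume that $k_n(z)=0$ for $|z|\ge\delta_n$. With $d\nu_n=\frac12k_n\,dz$ and $D_zu(x)=u(x+z)-u(x)$ we then have
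\begin{gather*}
A_n:=\int z\otimes z\,d\nu_n\to A,\qquad \sigma_n(\xi)=\int|e^{i\xi\cdot z}-1|^2\,d\nu_n,\\
\B_n(u,w)=\int_\Omega\int_{\Omega-x}D_zu(x)D_zw(x)\,d\nu_n(z)\,dx.
\end{gather*}

The first lemma is a variant of results in \cite{BBM,P2,FKV}. We include a proof because we need it for weakly convergent sequences.

\begin{lemma}\label{lem:forms}
Let $u_n\wto u$ in $L^2(\Omega)$ with $\sup_n\E_n(u_n)<\infty$. Then $u\in H^1(\Omega)$. For every $\varphi\in H^1(\Omega)$ we have $\B_n(u_n,\varphi)\to\B_0(u,\varphi)$ and $\E_n(\varphi)\to\E_0(\varphi)$. Moreover,
\begin{equation}\label{eq:split}
\E_n(u_n)=\E_0(u)+\E_n(u_n-u)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $G_n(x)=\int_{\Omega-x}z\,D_zu_n(x)\,d\nu_n(z)$. By the Cauchy-Schwarz inequality $\|G_n\|^2\le\tr A_n\,\B_n(u_n,u_n)\le C$. For $\varphi\in C_0^\infty(\Omega)$ and large $n$,
\[
\int_\Omega G_n\varphi\,dx=\int z\int_\Omega u_nD_{-z}\varphi\,dx\,d\nu_n=-\int_\Omega u_nA_n\nabla\varphi\,dx+O(\delta_n).
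\]
Hence $u\in H^1(\Omega)$ and $G_n\wto A\nabla u$. For $\varphi\in C_0^\infty(\R^d)$ Taylor's formula gives
\[
\B_n(u_n,\varphi)=\int_\Omega G_n\cdot\nabla\varphi\,dx+O(\delta_n)\to\B_0(u,\varphi).
\]
Extending $\varphi\in H^1(\Omega)$ to $\R^d$ and using $\|D_z\varphi\|_{L^2(\R^d)}\le|z|\|\nabla\varphi\|_{L^2(\R^d)}$, we get $\E_n(\varphi)\le C\|\varphi\|_{H^1(\Omega)}^2$. So the convergence extends to $\varphi\in H^1(\Omega)$ by density. The choice $u_n=\varphi$ gives $\E_n(\varphi)\to\E_0(\varphi)$. Expanding $\E_n(u_n-u)$ yields \eqref{eq:split}.
\end{proof}

The next lemma takes the place of the compactness theorem of \cite{P1}.

\begin{lemma}\label{lem:key}
Let $w_n\wto0$ in $L^2(\Omega)$ with $|w_n|\le2$ and $\sup_n\E_n(w_n)<\infty$. Then
\[
\liminf_{n\to\infty}\big(\B_n(w_n,w_n)-\lambda\|w_n\|^2\big)\ge0\qquad\text{for every finite }\lambda\in[0,\Lambda].
\]
In particular, $\|w_n\|\to0$ if $\Lambda=\infty$.
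\end{lemma}
\begin{proof}
Since $\|w_n\|$ is bounded, it suffices to treat $0<\lambda<\Lambda$.

\emph{Step 1: A reduced symbol.} Define
\[
q_n(\xi)=\min_{p\in\mathbb C^d}\int|e^{i\xi\cdot z}-1-p\cdot z|^2\,d\nu_n(z).
\]
We claim that for every $M>0$ there is an $R$ such that, for all large $n$,
\begin{equation}\label{eq:q}
q_n(\xi)\ge\lambda\qquad\text{whenever }|\xi|\ge R\text{ and }\sigma_n(\xi)\le M.
\end{equation}
As $\nu_n$ is even, the minimizer solves $A_np=i\int z\sin(\xi\cdot z)\,d\nu_n$. Thus $p=i\zeta$ with $\zeta\in\R^d$. The function $p\cdot z$ is an orthogonal projection of $e^{i\xi\cdot z}-1$ in $L^2(\nu_n)$. Therefore $A_n\zeta\cdot\zeta\le\sigma_n(\xi)\le M$ and $|\zeta|\le C\sqrt M$. On the support of $\nu_n$ we have $|e^{i\zeta\cdot z}-1-i\zeta\cdot z|\le\delta_n|\zeta|^2|z|$. Hence
\[
\sigma_n(\xi-\zeta)^{1/2}=\|e^{i\xi\cdot z}-e^{i\zeta\cdot z}\|_{L^2(\nu_n)}\le q_n(\xi)^{1/2}+CM\delta_n.
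\]
Since $|\xi-\zeta|\ge R-C\sqrt M$ and $\lambda<\Lambda$, the claim follows from \eqref{eq:Lambda}.

\emph{Step 2: Localization.} Fix $\chi\in C_0^\infty(\Omega)$ with $0\le\chi\le1$. Extend $w_n$ by zero and let $W_n=\chi w_n$. Then
\[
D_zW_n(x)-w_n(x)\nabla\chi(x)\cdot z=\chi(x+z)D_zw_n(x)+w_n(x)\big(D_z\chi(x)-\nabla\chi(x)\cdot z\big).
\]
For large $n$, the conditions $\chi(x+z)\ne0$ and $|z|<\delta_n$ imply $x,x+z\in\Omega$. Therefore
\begin{equation}\label{eq:loc}
\|D_zW_n-w_n\nabla\chi\cdot z\|_{L^2(dx\,d\nu_n)}\le\B_n(w_n,w_n)^{1/2}+C_\chi\delta_n.
\end{equation}
We apply the unitary Fourier transform in $x$. For each $\xi$, the transform of $w_n\nabla\chi\cdot z$ is a linear function of $z$. So \eqref{eq:loc} and the definition of $q_n$ give
\[
\int q_n|\widehat W_n|^2\,d\xi\le\B_n(w_n,w_n)+o(1).
\]
From \eqref{eq:loc} we also obtain $\int\sigma_n|\widehat W_n|^2\,d\xi=\|D_zW_n\|^2_{L^2(dx\,d\nu_n)}\le C_\chi$. Thus the integral of $|\widehat W_n|^2$ over $\{\sigma_n>M\}$ is at most $C_\chi/M$. Its integral over $\{|\xi|\le R\}$ tends to zero, because $\widehat W_n\to0$ pointwise and boundedly. With \eqref{eq:q} and $|w_n|\le2$ we conclude that
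\[
\B_n(w_n,w_n)\ge\lambda\Big(\|w_n\|^2-4\int_\Omega(1-\chi^2)\,dx-\frac{C_\chi}M\Big)-o(1).
\]
Now let $n\to\infty$, then $M\to\infty$, and finally $\chi\nearrow1$.
\end{proof}

\begin{lemma}\label{lem:energy}
Assume \eqref{eq:C}. Let $u_n\in X$ with $u_n\wto u$ in $L^2(\Omega)$ and $\sup_n\E_n(u_n)<\infty$.
\begin{enumerate}
\item[(i)] $E_0(u)\le\liminf_nE_n(u_n)$.
\item[(ii)] If $E_n(u_n)\to E_0(u)$, then $u_n\to u$ in $L^2(\Omega)$.
\item[(iii)] If the $u_n$ have chemical potentials $\mu_n$ that are bounded in $H^1(\Omega)$, then $E_n(u_n)\to E_0(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a finite $\lambda\in[0,\Lambda]$ for which $g(s)=f(s)+\lambda s^2/2$ is strictly convex. Let $w_n=u_n-u$ and $R_n=\E_n(w_n)-\frac\lambda2\|w_n\|^2$. Lemmas~\ref{lem:forms} and~\ref{lem:key} yield $\liminf_nR_n\ge0$ and
\[
E_n(u_n)-E_0(u)=R_n+\int_\Omega(g(u_n)-g(u))\,dx+o(1).
\]
Since $u\mapsto\int_\Omega g(u)\,dx$ is weakly lower semicontinuous, (i) follows.

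For (ii) we use a standard argument, cf.\ Visintin~\cite{V}. The last identity gives $\int_\Omega g(u_n)\,dx\to\int_\Omega g(u)\,dx$. By lower semicontinuity, the integral of
\[
\tfrac12g(u_n)+\tfrac12g(u)-g\big(\tfrac{u_n+u}2\big)\ge0
\]
tends to zero. For each $\eta>0$ this function has a positive lower bound on $\{|w_n|\ge\eta\}$ that is independent of $n$. Hence $w_n\to0$ in measure, and thus in $L^2(\Omega)$.

For (iii) we test \eqref{eq:mu} with $w_n$. We have $\B_n(u_n,w_n)=\E_n(u_n)-\E_n(u)+\E_n(w_n)$ and, by the convexity of $g$, $f'(u_n)w_n\ge f(u_n)-f(u)-\frac\lambda2w_n^2$. Therefore
\[
\int_\Omega\mu_nw_n\,dx\ge E_n(u_n)-E_n(u)+R_n.
\]
The left-hand side tends to zero because $(\mu_n)$ is relatively compact in $L^2(\Omega)$. Since $E_n(u)\to E_0(u)$, we get $\limsup_nE_n(u_n)\le E_0(u)$, and (i) completes the proof.
\end{proof}

The last lemma collects well-known facts on singular potentials, cf.\ Kenmochi, Niezg\'odka, and Paw\l ow~\cite{KNP}.

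\begin{lemma}\label{lem:sing}
\begin{enumerate}
\item[(i)] If $\mu$ is the chemical potential of $c$ and $|\bar c|\le1-\eta$ with $\eta>0$, then $\|\mu\|_{H^1(\Omega)}+\|f'(c)\|\le C(1+\|\nabla\mu\|)$, where $C$ depends only on $\eta$, $f$ and $\Omega$.
\item[(ii)] If $|c_n|<1$, $c_n\to c$ in $L^2(Q_T)$ and $f'(c_n)$ is bounded in $L^2(Q_T)$, then $|c|<1$ a.e.\ and $f'(c_n)\wto f'(c)$ in $L^2(Q_T)$. The same is true on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
By convexity, $f_0'(s)(s'-s)\le f_0(s')-f_0(s)\le C$ for $s'=\pm1$. Hence $\eta|f_0'(s)|\le f_0'(s)(s-\bar c)+C$. Testing \eqref{eq:mu} with $c-\bar c$ and using Poincar\'e's inequality, we get $\|f_0'(c)\|_{L^1(\Omega)}\le C(1+\|\nabla\mu\|)$. Testing with $1$ then bounds $\bar\mu$. Finally, let $\varphi$ be the truncation of $f_0'(c)$ at the levels $\pm N$. It is a nondecreasing Lipschitz function of $c$, so $\varphi\in V_\eps$ and $\B_\eps(c,\varphi)\ge0$. Thus $\|\varphi\|\le\|\mu+\kappa c\|$, and $N\to\infty$ proves (i). Assertion (ii) follows from Fatou's lemma and the a.e.\ convergence of subsequences.
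\end{proof}

\section{Existence of Solutions}\label{sec:ex}

As in \cite[Section~3]{AT}, existence rests on an inequality of Ehrling type. We use it in the form
\begin{equation}\label{eq:Ehr}
(\kappa+1)\|w\|^2\le\B_\eps(w,w)+L\|w\|_{-1}^2\qquad\text{for all }w\in V_\eps\text{ with }\bar w=0.
\end{equation}
If $L$ is allowed to depend on $\eps$, it needs no condition on $\Lambda$.

\begin{lemma}\label{lem:Ehr}
There is an $\eps_0>0$ such that for each $\eps\in[0,\eps_0]$ inequality \eqref{eq:Ehr} holds with some $L=L(\eps)>0$.
\end{lemma}
\begin{proof}
For $\eps=0$ use $\|w\|^2\le\|w\|_{-1}\|\nabla w\|$. Now let $\alpha$ be the least eigenvalue of $A$, and fix $\omega\in(0,1)$ with $\omega^2\tr A\le\alpha/4$. Since $\partial\Omega$ is $C^1$, the following holds for all small $r>0$: for each $x\in\Omega$ there is a unit vector $e$ such that $x+z\in\Omega$ whenever $|z|<r$ and $z\cdot e>\omega|z|$. Fix such an $r<1$ with $\alpha/(2r^2)\ge\kappa+2$.

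Let $k'=\min(k_\eps,N)1_{B_r(0)}$ and $A'=\frac12\int z\otimes z\,k'\,dz$. By (K2) and (K3), if $\eps$ is small and then $N$ is large, we have $A'e\cdot e-\omega^2\tr A'\ge\alpha/2$ for all unit vectors $e$. As $k'$ is even,
\[
a(x):=\int_\Omega k'(y-x)\,dy\ge\frac1{2r^2}\int_{|z\cdot e|>\omega|z|}(z\cdot e)^2k'\,dz\ge\frac{A'e\cdot e-\omega^2\tr A'}{r^2}\ge\kappa+2.
\]
Let $Sw(x)=\int_\Omega k'(x-y)w(y)\,dy$. Then $\B_\eps(w,w)\ge\int_\Omega aw^2\,dx-\int_\Omega wSw\,dx$. The operator $S$ is compact on $L^2(\Omega)$. The usual contradiction argument gives $\int_\Omega wSw\,dx\le\|w\|^2+L\|w\|_{-1}^2$ for $\bar w=0$ and some $L$.
\end{proof}

\begin{theorem}\label{thm:ex}
Let $\eps=0$, or let $k_\eps$ be a kernel that satisfies (K1) and \eqref{eq:Ehr}. For every $c_0\in X\cap V_\eps$ with $|\bar c_0|<1$ and every $\ve\in L^2(Q_T)^d$ there is a weak solution. Every weak solution satisfies
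\begin{equation}\label{eq:EI}
E_\eps(c(t))+\int_s^t\!\int_\Omega m(c)|\nabla\mu|^2\,dx\,d\tau=E_\eps(c(s))+\int_s^t\!\int_\Omega c\,\ve\cdot\nabla\mu\,dx\,d\tau
\end{equation}
for all $0\le s\le t\le T$. The solution is unique if $m$ is constant and $\ve\in L^2(0,T;L^\infty(\Omega)^d)$.
\end{theorem}

We use two results of Brezis~\cite[Lemme~3.3, Proposition~2.17]{B} on proper, convex, lower semicontinuous functionals on a Hilbert space $H$.
\begin{enumerate}
\item[(B1)] Let $w\in H^1(0,T;H)$ and $\zeta\in L^2(0,T;H)$ with $\zeta(t)\in\partial\Phi(w(t))$ a.e. Then $\Phi\circ w$ is absolutely continuous on $[0,T]$ with derivative $(\zeta,w')_H$.
\item[(B2)] Let $\Phi_1((I+\tau\partial\Phi_2)^{-1}u)\le\Phi_1(u)$ for all $u\in H$ and $\tau>0$. Then $\partial\Phi_1+\partial\Phi_2$ is maximal monotone, and hence equal to $\partial(\Phi_1+\Phi_2)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
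We omit the index $\eps$ and put $X_0=\{c\in X:\bar c=\bar c_0\}$.

\emph{Step 1: Energy identity and uniqueness.} Let $c,c'\in X_0\cap V$, and let $c$ have the chemical potential $\mu$. By \eqref{eq:mu}, the convexity of $f_0$ and \eqref{eq:Ehr},
\begin{equation}\label{eq:sub}
E(c')\ge E(c)+\int_\Omega\mu(c'-c)\,dx-\tfrac L2\|c'-c\|_{-1}^2.
\end{equation}
If $c'$ has the chemical potential $\mu'$, then in the same way
\begin{equation}\label{eq:mon}
\|c-c'\|^2\le\int_\Omega(\mu-\mu')(c-c')\,dx+L\|c-c'\|_{-1}^2.
\end{equation}
Let $\Phi(w)=E(\bar c_0+w)+\frac L2\|w\|_{-1}^2$ if $\bar c_0+w\in X_0\cap V$, and $\Phi(w)=\infty$ otherwise. By \eqref{eq:Ehr}, $\Phi$ is convex. It is strongly, hence weakly, lower semicontinuous on $L^2(\Omega)$. Since $X_0$ is bounded, $\Phi$ is also lower semicontinuous on $H^{-1}_{(0)}$.

For a weak solution put $w=c-\bar c_0$ and $\langle\zeta,\varphi\rangle=\int_\Omega\nabla\mu\cdot\nabla\varphi\,dx$. Then \eqref{eq:sub} says that $\zeta+Lw\in\partial\Phi(w)$ in $H^{-1}_{(0)}$ for a.e.\ $t$. By (B1), $E(c(\cdot))$ is absolutely continuous with derivative $\langle\partial_tc,\mu\rangle$. Together with \eqref{eq:c} this gives \eqref{eq:EI}.

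If $m$ is constant, \eqref{eq:c} and \eqref{eq:mon} show that the difference $w$ of two solutions satisfies
\[
\tfrac12\tfrac d{dt}\|w\|_{-1}^2+m\|w\|^2\le mL\|w\|_{-1}^2+\|\ve\|_{L^\infty(\Omega)}\|w\|\|w\|_{-1}.
\]
Uniqueness follows from Gronwall's lemma.

\emph{Step 2: Time discretization.} Let $h=T/N$, $c^0=c_0$, and let $\ve^j$ be the mean of $\ve$ over $(jh,(j+1)h)$. Given $c^j\in X_0\cap V$ and $c\in X_0$, let $p[c]\in H^1(\Omega)$ be the solution with mean zero of
\begin{equation}\label{eq:disc}
\int_\Omega\frac{c-c^j}h\varphi\,dx+\int_\Omega m(c^j)\nabla p[c]\cdot\nabla\varphi\,dx=\int_\Omega c^j\ve^j\cdot\nabla\varphi\,dx\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
By Step~1, the functional $E(c)+\frac h2\int_\Omega m(c^j)|\nabla p[c]|^2\,dx$ is weakly lower semicontinuous on the weakly compact set $X_0$. Let $c^{j+1}$ be a minimizer. The derivative of the second term along $X_0$ is $-p[c]$. Let $F(c)=\int_\Omega f_0(c)\,dx$ on $X$, $F=\infty$ elsewhere, and $g=p[c^{j+1}]+\kappa c^{j+1}$. Since $\E+F$ is convex, $c^{j+1}$ minimizes $J(c)=\E(c)+F(c)-\int_\Omega gc\,dx$ on $X_0$.

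The function $s\mapsto\inf\{J(c):\bar c=s\}$ is convex and finite on $[-1,1]$. It has a subgradient $\ell|\Omega|$ at the interior point $\bar c_0$. This means that $g+\ell\in\partial(\E+F)(c^{j+1})$ in $L^2(\Omega)$. The resolvents of $\partial F$ act pointwise as $1$-Lipschitz functions and so do not increase $\E$. Moreover, $\partial F(c)$ is nonempty only if $|c|<1$ a.e.\ and $f_0'(c)\in L^2(\Omega)$, and then it equals $\{f_0'(c)\}$. By (B2), $\mu^{j+1}:=p[c^{j+1}]+\ell$ is the chemical potential of $c^{j+1}$.

\emph{Step 3: The limit $h\to0$.} By \eqref{eq:disc}, $\|c^{j+1}-c^j\|_{-1}\le h(m^*\|\nabla\mu^{j+1}\|+\|\ve^j\|)$. We test \eqref{eq:disc} with $\mu^{j+1}$ and use \eqref{eq:sub} with $c=c^{j+1}$, $c'=c^j$. For small $h$ this gives
\[
E(c^{j+1})+\tfrac{m_*}4h\|\nabla\mu^{j+1}\|^2\le E(c^j)+Ch\|\ve^j\|^2.
\]
Let $(c_h,c_h^-,\mu_h,\ve_h)=(c^{j+1},c^j,\mu^{j+1},\ve^j)$ on $(jh,(j+1)h]$, and let $\tilde c_h$ be the piecewise linear interpolant of the $c^j$. With Lemma~\ref{lem:sing}(i) we obtain bounds for $c_h$ in $L^\infty(0,T;V)$, for $\mu_h$ in $L^2(0,T;H^1(\Omega))$, for $f'(c_h)$ in $L^2(Q_T)$ and for $\tilde c_h$ in $H^1(0,T;H^1(\Omega)')$.

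By the Arzel\`a-Ascoli theorem, along a subsequence $\tilde c_h$ and $c_h$ converge in $H^1(\Omega)'$, uniformly in $t$, to some $c$ with $c(0)=c_0$. We may also assume $\mu_h\wto\mu$. By \eqref{eq:mon},
\[
\|c_h-c_{h'}\|^2\le\|\nabla\mu_h-\nabla\mu_{h'}\|\,\|c_h-c_{h'}\|_{-1}+L\|c_h-c_{h'}\|_{-1}^2.
\]
Hence $c_h$, and therefore also its translate $c_h^-$, converges to $c$ in $L^2(Q_T)$. It follows that $m(c_h^-)\nabla\mu_h\wto m(c)\nabla\mu$ and $c_h^-\ve_h\wto c\ve$ in $L^2(Q_T)^d$. Furthermore $c_h(t)\wto c(t)$ in $V$ for each $t$. With Lemma~\ref{lem:sing}(ii) we can pass to the limit in \eqref{eq:disc} and \eqref{eq:mu}.
\end{proof}

\section{Nonlocal to Local Limit}\label{sec:limit}

We call a sequence of data $(\eps_n,c_{0,n},\ve_n)$ \emph{admissible} with limit $(c_0,\ve)$ if $0<\eps_n\to0$, $c_{0,n}\in X$, $\sup_n\E_n(c_{0,n})<\infty$, and
\[
c_{0,n}\wto c_0\text{ in }L^2(\Omega),\qquad|\bar c_0|<1,\qquad\ve_n\wto\ve\text{ in }L^2(Q_T)^d.
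\]
We call it \emph{well prepared} if in addition $c_{0,n}\to c_0$ in $L^2(\Omega)$ and $\E_n(c_{0,n})\to\E_0(c_0)$. The data in \cite[Theorem~4.1]{AT} are well prepared in this sense. By Section~\ref{sec:ex}, weak solutions exist and satisfy \eqref{eq:EI} for all large $n$.

\begin{theorem}\label{thm:main}
Assume (K1)--(K3) and \eqref{eq:C}. Let $(c_n,\mu_n)$ be weak solutions for admissible data with limit $(c_0,\ve)$. Then there is a weak solution $(c,\mu)$ of \eqref{eq:CH1}--\eqref{eq:CH4} such that, along a subsequence,
\begin{alignat*}{2}
c_n&\to c&\quad&\text{in }L^2(Q_T)\text{ and a.e.},\\
\mu_n&\wto\mu&&\text{in }L^2(0,T;H^1(\Omega)),\\
E_n(c_n)&\to E_0(c)&&\text{in }L^1(0,T)\text{ and a.e.}
\end{alignat*}
The limit satisfies \eqref{eq:EI} with $\eps=0$. Moreover:
\begin{enumerate}
\item[(a)] If $\Lambda=\infty$, then $\sup_{t\in[0,T]}\|c_n(t)-c(t)\|\to0$.
\item[(b)] If $\ve_n\to\ve$ strongly in $L^2(Q_T)^d$, then for every $\tau\in(0,T)$
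\[
\sup_{t\in[\tau,T]}\big(\|c_n(t)-c(t)\|+|E_n(c_n(t))-E_0(c(t))|\big)+\int_\tau^T\|\nabla\mu_n-\nabla\mu\|^2\,dt\to0.
\]
For well-prepared data this also holds for $\tau=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Bounds.} By \eqref{eq:EI}, $|c_n|\le1$ and Young's inequality,
\[
\sup_{t\in[0,T]}\E_n(c_n(t))+\int_0^T\|\nabla\mu_n\|^2\,dt\le C.
\]
Since $\bar c_n(t)=\bar c_{0,n}\to\bar c_0$, Lemma~\ref{lem:sing}(i) bounds $\mu_n$ in $L^2(0,T;H^1(\Omega))$ and $f'(c_n)$ in $L^2(Q_T)$. By \eqref{eq:c}, $\partial_tc_n$ is bounded in $L^2(0,T;H^1(\Omega)')$. Along a subsequence, $\mu_n\wto\mu$, $\partial_tc_n\wto\partial_tc$, and $c_n\to c$ in $C([0,T];H^1(\Omega)')$. In particular $c(0)=c_0$, and
\begin{equation}\label{eq:tn}
c_n(t_n)\wto c(t)\text{ in }L^2(\Omega)\qquad\text{whenever }t_n\to t.
\end{equation}
Lemma~\ref{lem:forms} shows that $c(t)$ is bounded in $H^1(\Omega)$. Hence $c\in C([0,T];L^2(\Omega))$.

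\emph{Step 2: Strong convergence.} The functions
\[
Y_n(t)=\|c_n(t)-c(t)\|+|E_n(c_n(t))-E_0(c(t))|
\]
are uniformly bounded. For $M>0$ let $I_n=\{t:\|\mu_n(t)\|_{H^1(\Omega)}\le M\}$. For a.e.\ $t$ we have $1_{I_n}(t)Y_n(t)\to0$. Indeed, if $t\in I_n$ for infinitely many $n$, we apply Lemma~\ref{lem:energy}(iii) and (ii) along these $n$. Since $|(0,T)\setminus I_n|\le C/M^2$, dominated convergence gives $\limsup_n\int_0^TY_n\,dt\le C/M^2$. As $M$ is arbitrary, $Y_n\to0$ in $L^1(0,T)$. Thus $c_n\to c$ in $L^2(Q_T)$. We pass to a subsequence for which $Y_n\to0$ and $c_n\to c$ a.e.

\emph{Step 3: The limit equation.} Now $m(c_n)\nabla\mu_n\wto m(c)\nabla\mu$ and $c_n\ve_n\wto c\ve$ in $L^2(Q_T)^d$, which gives \eqref{eq:c}. By Lemma~\ref{lem:sing}(ii), $|c|<1$ a.e.\ and $f'(c_n)\wto f'(c)$. For $\varphi\in H^1(\Omega)$, Lemma~\ref{lem:forms} gives $\B_n(c_n(t),\varphi)\to\B_0(c(t),\varphi)$ for every $t$, with a uniform bound. Hence \eqref{eq:mu} holds with $\eps=0$ for a.e.\ $t$. So $(c,\mu)$ is a weak solution, and it satisfies \eqref{eq:EI} by Theorem~\ref{thm:ex}.

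\emph{Step 4: Uniform convergence.} If $\Lambda=\infty$, then \eqref{eq:tn} and Lemma~\ref{lem:key} give $c_n(t_n)\to c(t)$ in $L^2(\Omega)$ whenever $t_n\to t$. Since $c$ is continuous, this proves (a).

For (b) we argue as in the theory of convergence of gradient flows, cf.\ Sandier and Serfaty~\cite{SS}. Choose $s\in[0,\tau]$ with $Y_n(s)\to0$. For well-prepared data we take $s=0$. Let $t_n\to t$ in $[\tau,T]$. Since $c_n\ve_n\to c\ve$ strongly in $L^2(Q_T)^d$, the right-hand sides of \eqref{eq:EI} converge. Therefore
\[
E_n(c_n(t_n))+\int_s^{t_n}\!\int_\Omega m(c_n)|\nabla\mu_n|^2\,dx\,dt'\to E_0(c(t))+\int_s^t\!\int_\Omega m(c)|\nabla\mu|^2\,dx\,dt'.
\]
Each of the two terms satisfies a lower limit inequality, the first by Lemma~\ref{lem:energy}(i) and the second by weak convergence. Hence both converge. Lemma~\ref{lem:energy}(ii) then gives $c_n(t_n)\to c(t)$ in $L^2(\Omega)$. As $c$ and $E_0(c)$ are continuous in $t$, we obtain $Y_n\to0$ uniformly on $[\tau,T]$. The choice $t_n=T$ shows that $\sqrt{m(c_n)}\nabla\mu_n$ converges strongly in $L^2(\Omega\times(s,T))^d$, and then so does $\nabla\mu_n$.
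\end{proof}

\begin{remark}
If $m$ is constant and $\ve\in L^2(0,T;L^\infty(\Omega)^d)$, the limit is unique. Then all the statements on norm and weak convergence hold for the whole sequence.
\end{remark}

\section{Necessity of the Conditions}\label{sec:nec}

In all counterexamples the limit data are $(b,0)$ with a constant $b\in(-1,1)$. For $c\in X\cap V_\eps$ with $\bar c=b$, the convexity of $f_0$ gives
\begin{equation}\label{eq:below}
E_\eps(c)-|\Omega|f(b)\ge\E_\eps(c-b)-\tfrac\kappa2\|c-b\|^2.
\end{equation}

\begin{lemma}\label{lem:const}
The only weak solution of the local problem with data $(b,0)$ is $c\equiv b$, $\mu\equiv f'(b)$.
\end{lemma}
\begin{proof}
Let $D(t)=\int_0^t\|\nabla\mu\|^2\,d\tau$. By \eqref{eq:EI}, \eqref{eq:below}, \eqref{eq:Ehr} and \eqref{eq:c},
\[
m_*D(t)\le\tfrac L2\|c(t)-b\|_{-1}^2\le\tfrac L2(m^*)^2\,tD(t).
\]
Hence $D=0$ and $c=b$ on an interval of fixed length, and we iterate.
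\end{proof}

\begin{theorem}\label{thm:nec}
Assume (K1)--(K3).
\begin{enumerate}
\item[(i)] Let $\Lambda<\kappa$. Then there are admissible data with $\ve_n=0$ and limit $(b,0)$ such that all corresponding weak solutions satisfy $\liminf_n\inf_{t\in[0,T]}\|c_n(t)-b\|>0$.
\item[(ii)] Let $\Lambda<\infty$ and $0<|b|<1$. Then there are well-prepared data with $c_{0,n}=b$ and limit $(b,0)$ such that all corresponding weak solutions satisfy $\liminf_n\sup_{t\in[0,T]}\|c_n(t)-b\|>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\eps_n\to0$ and $\xi_n$ with $r_n:=|\xi_n|\to\infty$ and $\sigma_n(\xi_n)\to\Lambda$.

(i) Fix $b$ with $f''(b)<-\Lambda$, and let $\phi_n(x)=\cos(\xi_n\cdot x)$. Then $\phi_n\wto0$ and $\|\phi_n\|^2\to|\Omega|/2$. We have
\[
(D_z\phi_n(x))^2=(1-\cos(\xi_n\cdot z))\big(1-\cos(2\xi_n\cdot x+\xi_n\cdot z)\big).
\]
Integrating over all $x\in\Omega$ and $z\in\R^d$ gives
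\begin{equation}\label{eq:wave}
\B_n(\phi_n,\phi_n)\le\tfrac12\sigma_n(\xi_n)\Big(|\Omega|+\Big|\int_\Omega e^{2i\xi_n\cdot x}\,dx\Big|\Big)\to\tfrac12\Lambda|\Omega|.
\end{equation}
For small $s>0$ the initial values $c_{0,n}=b+s(\phi_n-\bar\phi_n)$ are admissible. By Taylor's formula,
\[
\limsup_{n\to\infty}E_n(c_{0,n})-|\Omega|f(b)\le\frac{s^2|\Omega|}4\Big(\Lambda+\max_{|r-b|\le2s}f''(r)\Big)=:-2\gamma,
\]
and $\gamma>0$ if $s$ is small. The energy does not increase in time. So \eqref{eq:below} gives $\frac\kappa2\|c_n(t)-b\|^2\ge\gamma$ for all $t$ and all large $n$.

(ii) Fix $\chi\in C_0^\infty(\Omega)$ with $\chi\not\equiv0$, and let $\phi_n=\chi\cos(\xi_n\cdot x)$ and $\psi_n=-r_n^{-2}\Delta\phi_n$. Then $\psi_n$ is the real part of $\chi_ne^{i\xi_n\cdot x}$ with $\chi_n$ bounded in $C^1(\R^d)$. Hence $|D_z\psi_n|\le C|e^{i\xi_n\cdot z}-1|+C\min(1,|z|)$, and
\[
|\psi_n|+\B_n(\psi_n,\psi_n)\le C,\quad\bar\psi_n=0,\quad|\nabla\phi_n|\le Cr_n,\quad r_n^{-2}\|\nabla\phi_n\|^2\to\tfrac12\|\chi\|^2.
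\]
For a parameter $\vartheta\in(0,1)$ let
\[
\tau_n=\vartheta r_n^{-2},\qquad\ve_n(x,t)=1_{(0,\tau_n)}(t)\nabla\phi_n(x).
\]
Below, $C$ is independent of $n$ and $\vartheta$. We have $\|\ve_n\|_{L^2(Q_T)}^2\le C\vartheta$ and $\ve_n\wto0$. Let $u_n=c_n-b$, and suppose that $\sup_t\|u_n(t)\|\to0$ along a subsequence. We show that this is impossible for small $\vartheta$.

By \eqref{eq:EI} and \eqref{eq:below}, for large $n$,
\begin{equation}\label{eq:small}
\sup_{t\in[0,T]}\E_n(u_n(t))+\int_0^T\|\nabla\mu_n\|^2\,dt\le C\vartheta.
\end{equation}
Then \eqref{eq:c} yields $\|u_n(t)\|_{-1}\le C\sqrt{\vartheta\tau_n}$ for $t\le\tau_n$. We test \eqref{eq:mu} with $u_n$, which has mean zero, and obtain for large $n$
\[
\int_0^{\tau_n}\!\int_\Omega(f_0'(c_n)-f_0'(b))u_n\,dx\,dt\le\int_0^{\tau_n}\big(\|\nabla\mu_n\|\|u_n\|_{-1}+\kappa\|u_n\|^2\big)\,dt\le C\vartheta\tau_n.
\]
Since $f'$ is Lipschitz near $b$ and $f_0'$ is monotone,
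\[
|f'(s)-f'(b)|\le C|s-b|+C(f_0'(s)-f_0'(b))(s-b)\qquad\text{for }|s|<1.
\]
Thus $\int_0^{\tau_n}\|f'(c_n)-f'(b)\|_{L^1(\Omega)}\,dt\le C\vartheta\tau_n$ for large $n$. Testing \eqref{eq:mu} with $\psi_n$ and using \eqref{eq:small}, we get
\begin{equation}\label{eq:flux}
\Big|\int_0^{\tau_n}\!\int_\Omega\nabla\mu_n\cdot\nabla\phi_n\,dx\,dt\Big|=r_n^2\Big|\int_0^{\tau_n}\!\int_\Omega\mu_n\psi_n\,dx\,dt\Big|\le Cr_n^2\tau_n\sqrt\vartheta=C\vartheta^{3/2}.
\end{equation}
Finally, \eqref{eq:c} with $\varphi=\phi_n$ gives
\[
\int_\Omega u_n(\tau_n)\phi_n\,dx=\int_0^{\tau_n}\!\int_\Omega c_n|\nabla\phi_n|^2\,dx\,dt-\int_0^{\tau_n}\!\int_\Omega m(c_n)\nabla\mu_n\cdot\nabla\phi_n\,dx\,dt.
\]
The left-hand side tends to $0$, and the first term on the right tends to $\frac12b\vartheta\|\chi\|^2$. Replacing $m(c_n)$ by $m(b)$ in the last term causes an error of at most $Cr_n\sqrt{\tau_n}\sup_t\|m(c_n(t))-m(b)\|$, which tends to $0$. By \eqref{eq:flux} we conclude that $|b|\vartheta\|\chi\|^2\le C\vartheta^{3/2}$. This is false for small $\vartheta$.
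\end{proof}

Combining Theorem~\ref{thm:main}, Lemma~\ref{lem:const} and Theorem~\ref{thm:nec}, we obtain the characterization announced in the introduction.

\begin{corollary}\label{cor}
Assume (K1)--(K3). Let (P) be the statement that every sequence of weak solutions $(c_n,\mu_n)$ has a subsequence that converges to a weak solution $(c,\mu)$ of the local problem with the limit data, where $\mu_n\wto\mu$ in $L^2(0,T;H^1(\Omega))$.
\begin{enumerate}
\item (P) holds for all well-prepared data, with $c_n(t)\to c(t)$ in $L^2(\Omega)$ uniformly on $[0,T]$, if and only if $\Lambda=\infty$.
\item Suppose that $f''+\kappa$ does not vanish identically on any interval. Then (P) holds for all admissible data, with $c_n\to c$ in $L^2(Q_T)$, if and only if $\Lambda\ge\kappa$. For \eqref{eq:log} this condition is $\Lambda\ge\theta_c-\theta$.
\end{enumerate}
\end{corollary}

It remains to show that the threshold $\kappa$ cannot be lowered by combining well-prepared data with $\ve_n=0$.

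\begin{theorem}\label{thm:1d}
Let $\Omega=(0,1)$, $m\equiv1$ and $0<\lambda<\kappa$. There are kernels with (K1)--(K3) and $\Lambda=\lambda$, and well-prepared data with $\ve_n=0$ and limit $(b,0)$, such that $\liminf_n\|c_n-b\|_{L^2(Q_T)}>0$.
\end{theorem}

\begin{proof}
Let $\beta=\lambda/(4\pi^2)$. Since $f''$ takes values below $-\lambda$ and positive values, there is a $b$ with $\lambda<-f''(b)<4\lambda$.

\emph{Step 1: An unstable cell problem.} Consider the local problem on $I=(0,\frac12)$ with $A=\beta$ and $\ve=0$, and denote its energy by $E^I$. We call $W$ stationary if it has mean $b$ and a constant chemical potential. There is an $\eta>0$ such that $b$ is the only stationary $W$ with $E^I(W)\le E^I(b)$ and $\|W-b\|_{L^2(I)}\le\eta$. Indeed, these $W$ are bounded in $H^1(I)$, so $w=W-b$ is uniformly small if $\eta$ is small. Up to a constant, $-\beta w''+f''(b)w$ equals $-(f'(b+w)-f'(b)-f''(b)w)=o(|w|)$. On functions with mean zero, the Neumann operator $-\beta\partial_y^2+f''(b)$ has the eigenvalues $\lambda j^2+f''(b)\ne0$, $j\ge1$. Hence $w=0$ for small $\eta$.

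Let $W_s$ be the solution on $[0,\infty)$ with initial value $b+s\cos(2\pi y)$, and let $\mu_s$ be its chemical potential. For small $s>0$ we have $E^I(W_s(0))<E^I(b)$. We claim that there is a $t_s$ with
\begin{equation}\label{eq:escape}
\|W_s(t)-b\|_{L^2(I)}\ge\eta\qquad\text{for all }t\ge t_s.
\end{equation}
Suppose that the inequality fails at times $t_j\to\infty$. By \eqref{eq:EI}, $\int_0^\infty\|\partial_y\mu_s\|^2_{L^2(I)}\,dt<\infty$. So there are $t_j'\in[t_j,t_j+1]$ at which \eqref{eq:mu} holds, with $\|\partial_y\mu_s(t_j')\|_{L^2(I)}\to0$ and $\|W_s(t_j')-W_s(t_j)\|_{-1}\to0$. Along a subsequence, $W_s(t_j')$ and $W_s(t_j)$ converge weakly in $H^1(I)$ to the same function $W$. By Lemma~\ref{lem:sing}, $W$ is stationary. It satisfies $E^I(W)<E^I(b)$ and $\|W-b\|_{L^2(I)}\le\eta$, a contradiction.

Extend $W_s$ evenly and $1$-periodically in $y$. Then $U_{n,s}(x,t)=W_s(nx,n^2t)$ is a $\frac1n$-periodic weak solution of the local problem on $\Omega$ with $A=\beta/n^2$.

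\emph{Step 2: Approximation by kernels.} Fix $n\ge2$ and $s$. Write the kernel \eqref{eq:lattice} as $k_h'+k_h''$, where $k_h''$ is the last term. As $h\to0$, the $k_h''$ form a family as in Examples~\ref{ex}(2), with $A=\beta/n^2$ and $\Lambda=\infty$. For small $h$, inequality \eqref{eq:Ehr} holds for $k_h''$ and hence for $k_{n,h}$. Let $c^h$ be the weak solution for $k_{n,h}$ with data $(U_{n,s}(0),0)$.

Step~1 of the proof of Theorem~\ref{thm:main} applies to $c^h$. Together with Lemma~\ref{lem:key} for $k_h''$, it gives a subsequence that converges in $L^2(\Omega)$ for every $t$. The forms of the $k_h'$ are uniformly bounded on $L^2(\Omega)$. By the continuity of translations they converge, along strongly convergent sequences, to
\[
\B'(u,\varphi)=n^2\int_0^{1-1/n}D_{1/n}u\,D_{1/n}\varphi\,dx.
\]
As in Step~3 of that proof, the limit of $c^h$ is a weak solution for the form $\B'(u,\varphi)+\beta n^{-2}\int_\Omega u'\varphi'\,dx$. This form satisfies \eqref{eq:Ehr}, so the uniqueness proof of Theorem~\ref{thm:ex} applies to it. By periodicity $\B'(U_{n,s}(t),\cdot)=0$, so $U_{n,s}$ is that solution. Hence $c^h\to U_{n,s}$ in $L^2(Q_T)$ as $h\to0$.

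\emph{Step 3: A diagonal sequence.} Choose $s_n\to0$ so slowly that $t_{s_n}\le n^2T/2$ for large $n$. Then choose $h_n\le n^{-3}$ so small that the corresponding solution $c_n$ satisfies $\|c_n-U_{n,s_n}\|_{L^2(Q_T)}\le1/n$. By Examples~\ref{ex}(3), the kernels $k_{n,h_n}$ satisfy (K1)--(K3) with $\Lambda=\lambda$. By \eqref{eq:wave} with $\xi_n=2\pi n$, the initial values $b+s_n\cos(2\pi nx)$ are well prepared. Finally, \eqref{eq:escape} gives $\|U_{n,s_n}(t)-b\|^2\ge2\eta^2$ for $t\ge T/2$. Therefore $\liminf_n\|c_n-b\|_{L^2(Q_T)}^2\ge T\eta^2$.
\end{proof}

\begin{remark}
For $d=1$ every even kernel is radial, so the kernels in Theorem~\ref{thm:1d} satisfy assumptions (A1)--(A3) of \cite{AT}. Thus \cite[Theorem~4.1]{AT} has to be read with $d\ge2$, which is the range of the compactness theorem of \cite{P1} used there. In that range it is contained in Theorem~\ref{thm:main}(a), by Examples~\ref{ex}(1).
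\end{remark}

\end{document}
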